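\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Bz}{\mathbb B}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Dz}{\mathbb D}
\newcommand{\Gz}{\mathbb G}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Tz}{\mathbb T}
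\newcommand{\id}{\mathrm{id}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantum group actions need not extend to the C*-envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a continuous action of a coamenable locally compact quantum group on the disc algebra that does not extend to the C*-envelope $C(\Tz)$. Thus the extension theorem of Brix, Bruce, and Dor-On for normal coactions of discrete groups fails for locally compact quantum groups, already for the operator algebra of the monoid $\Nz$. As applications, we compute the equivariant C*-envelope of this action, which is noncommutative, and we obtain a unital completely isometric action on $C(\Tz)$ that is not multiplicative.
\end{abstract}

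\maketitle

\section{Introduction}

In this paper, we prove that the Shilov boundary is not preserved by quantum symmetries. We construct an action of a locally compact quantum group on the disc algebra that has no extension to the C*-envelope (Theorem~\ref{thm:A}). The action is completely isometric, it is nondegenerate on both sides, and it is the restriction of a continuous action on a C*-algebra. Moreover, the quantum group is coamenable, so the failure has nothing to do with the difference between full and reduced completions.

We then determine the smallest C*-cover to which the action does extend (Theorem~\ref{thm:B}). We also show that a quantum group can act on a commutative C*-algebra in a way that preserves the matrix order but not the product (Theorem~\ref{thm:C}).

\subsection*{Context and main result}
The C*-envelope $C^*_\env(\A)$ of an operator algebra $\A$, due to Arveson \cite{Arv69} and Hamana \cite{Ham79}, is the noncommutative counterpart of the Shilov boundary. It is intrinsic to $\A$, so every group of completely isometric automorphisms of $\A$ acts on it.

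The corresponding problem for coactions is harder, because a coaction is not a family of automorphisms. It arose in the computation of C*-envelopes of tensor algebras, where Dor-On, Kakariadis, Katsoulis, Laca, and Li \cite{DKKLL} worked around it by introducing an equivariant C*-envelope. Sehnem \cite{Seh22} showed that the two envelopes agree for tensor algebras of product systems over submonoids of groups, and asked whether they always agree. Brix, Bruce, and Dor-On \cite{BBD} proved that they do for all normal coactions of discrete groups on operator algebras with a contractive self-adjoint approximate identity. Their argument combines Katayama duality with a theorem of Katsoulis \cite{Kat17} on C*-envelopes of crossed products.

Duality for crossed products has its natural home in the locally compact quantum groups of Kustermans and Vaes \cite{KV}, where actions of groups and normal coactions of groups become instances of one notion. Boundary theory in this setting has been developed by Hamana \cite{Ham11}, by De Ro and Hataishi \cite{DH} for compact and discrete quantum groups, and by De Ro \cite{DR}. For recent progress on C*-envelopes of crossed products by locally compact groups, see \cite{DT}. These works lead to the following question.

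\begin{ques}\label{ques:main}
Does every action of a locally compact quantum group on a unital operator algebra $\A$ extend to $C^*_\env(\A)$?
\end{ques}

Our main result is a negative answer.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
There is a coamenable locally compact quantum group $\Gz$ with an action $\alpha$ on the disc algebra $A(\Dz)$ that does not extend to $C^*_\env(A(\Dz))=C(\Tz)$. In fact, no *-homomorphism $C(\Tz)\to M(C_0(\Gz)\otimes C(\Tz))$ extends $\alpha$.
\end{thm}

The quantum group is the positive quantum $ax+b$ group. Ip \cite{Ip} found it by building on work of Woronowicz and Zakrzewski \cite{WZ}, and it is the rank-one case of the quantum Borel groups of De Commer, Schrader, Shapiro, and Voigt \cite{DSSV}. As those authors point out, it is a quantum \emph{group} whose classical limit is only a \emph{semigroup}, namely that of the maps $z\mapsto az+b$ with $a>0$ and $b\geq0$. This semigroup acts on the right half-plane and moves boundary points into the interior. We show that this action survives quantization.

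Here is an outline of the proof. In the quantum group, $a$ and $b$ are positive operators that satisfy a Weyl relation. For $\Re z\geq0$, the form sum $za+b$ is accretive. Hence von Neumann's inequality defines
\[
\alpha(f)(z)=f(za+b)
\]
for every $f$ in the half-plane model of the disc algebra. The action identity follows by analytic continuation from $z>0$. For imaginary $z$, the Cayley transform of $za+b$ is not unitary, and this rules out an extension to $C(\Tz)$.

The substantial point is nondegeneracy, which requires us to recover all operator-valued holomorphic functions from the range of $\alpha$. We do this by moving the parameter out of the half-plane. For suitable $w$ with $\Re w<0$, the quantum dilogarithm gives a total family of eigenvectors $(wa+b)\eta=E\eta$ with $\Re E<0$. Each of them satisfies
\[
(za+b-E)^{-1}a\eta=(z-w)^{-1}\eta,
\]
so the range of $\alpha$ produces scalar Cauchy kernels, and these suffice.

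\subsection*{Application to equivariant envelopes and operator systems}
By Theorem~\ref{thm:A}, the equivariant C*-envelope cannot be dispensed with for quantum groups, so the analogue of Sehnem's question has a negative answer. In our example this envelope can be computed. We write $\Kz$ for the compact operators on $L^2(\Rz)$.

\begin{thm}[Theorem~\ref{thm:equivariant}]\label{thm:B}
There is a smallest C*-cover $\cB$ of $A(\Dz)$ to which $\alpha$ extends. It fits into an exact sequence
\[
0\longrightarrow\Kz\oplus\Kz\longrightarrow\cB\longrightarrow C(\Tz\cup[-1,1])\longrightarrow0.
\]
The Shilov ideal of $A(\Dz)$ in $\cB$ is nonzero and contains no nonzero invariant ideal.
\end{thm}

Actions of quantum groups on operator systems are defined by unital complete isometries that satisfy the action identity, see \cite{Ham11,DH,DR}. When a group acts in this sense on a C*-algebra, it acts by *-automorphisms. Our example shows that this Banach--Stone principle also fails for quantum groups.

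\begin{thm}[Theorem~\ref{thm:system}]\label{thm:C}
There is a unital completely isometric map $C(\Tz)\to M(C_0(\Gz)\otimes C(\Tz))$ that satisfies the action identity and is nondegenerate, but is not multiplicative.
\end{thm}

Our construction depends on the inequality $\Delta(b)\geq b\otimes1$. It does not decide Question~\ref{ques:main} for Kac algebras or for regular quantum groups.

\section{Preliminaries}

\subsection{Actions on operator algebras}\label{ss:actions}
We refer to \cite{BLM} for operator algebras. We write $[X]$ for the closed linear span of $X$, and $\otimes$ for the minimal tensor product. Inner products are linear in the first variable.

A \emph{C*-cover} of a unital operator algebra $\A$ is a pair $(j,\cB)$, where $j\colon\A\to\cB$ is a unital completely isometric homomorphism whose range generates the C*-algebra $\cB$. The C*-envelope is the C*-cover onto which every other C*-cover maps by a *-homomorphism that fixes $\A$.

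For a C*-algebra $C$, the multiplier algebra $M(C\otimes\A)$ is the idealizer of $C\otimes\A$ in any nondegenerate completely isometric representation. Nondegenerate completely contractive homomorphisms extend uniquely to multiplier algebras \cite[\S~2.6]{BLM}, and we use the same symbol for the extension.

Let $\Gz=(L^\infty(\Gz),\Delta)$ be a locally compact quantum group. We need only the following facts from \cite{KV}. The reduced C*-algebra $C_0(\Gz)$ is weakly dense in $L^\infty(\Gz)$. The normal coassociative *-homomorphism $\Delta$ is injective and restricts to a nondegenerate map $C_0(\Gz)\to M(C_0(\Gz)\otimes C_0(\Gz))$. Finally, there is a unitary $W\in M(C_0(\Gz)\otimes\Kz(L^2(\Gz)))$ such that $\Delta(x)=W^*(1\otimes x)W$ for all $x\in L^\infty(\Gz)$.

The last fact has the following consequence. For each normal state $\omega$, the map
\begin{equation}\label{eqn:slice}
P_\omega\colon L^\infty(\Gz)\to M(C_0(\Gz)),\qquad P_\omega(x)=(\id\otimes\omega)\Delta(x),
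\end{equation}
is well defined, and it sends bounded strong*-convergent sequences to strictly convergent ones.

The quantum group is \emph{coamenable} if some state $\varepsilon$ on $C_0(\Gz)$ satisfies $(\varepsilon\otimes\id)\Delta=\id$. Equivalently, its universal and reduced C*-algebras agree \cite{BT}.

\begin{definition}\label{def:action}
An \emph{action} of $\Gz$ on a unital operator algebra $\A$ is a unital completely isometric homomorphism $\alpha\colon\A\to M(C_0(\Gz)\otimes\A)$ such that
\begin{enumerate}[\upshape(i)]
\item $(\Delta\otimes\id)\circ\alpha=(\id\otimes\alpha)\circ\alpha$ (action identity);
\item $[\alpha(\A)(C_0(\Gz)\otimes1)]=C_0(\Gz)\otimes\A=[(C_0(\Gz)\otimes1)\alpha(\A)]$ (nondegeneracy).
\end{enumerate}
We say that $\alpha$ \emph{extends} to a C*-cover $(j,\cB)$ if there is an action $\beta$ of $\Gz$ on $\cB$ with $\beta\circ j=(\id\otimes j)\circ\alpha$.
\end{definition}

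On a C*-algebra, this is the usual notion of an injective continuous action. If $C_0(\Gz)=C^*_\lambda(\Gamma)$ for a discrete group $\Gamma$, then, up to the order of the tensor factors, it is the notion of a reduced coaction of $\Gamma$. These correspond bijectively to normal coactions \cite[\S~2.1]{BBD}.

We use the half-plane model of the disc algebra. Let $\Pi=\{z\in\Cz:\Re z\geq0\}$ and $\widehat\Pi=\Pi\cup\{\infty\}$. Let $A$ be the algebra of continuous functions on $\widehat\Pi$ that are holomorphic in the interior. The function
\[
u(z)=\frac{z-1}{z+1}=1-\frac2{1+z}
\]
identifies $A$ with $A(\Dz)$, and it identifies $C^*_\env(A)=C(i\Rz\cup\{\infty\})$ with $C(\Tz)$.

For a C*-algebra $C$, Fej\'er's theorem shows that $C\otimes A$ is the algebra of continuous functions $\widehat\Pi\to C$ that are holomorphic in the interior. Therefore $M(C\otimes A)$ consists of the bounded functions $F\colon\widehat\Pi\to M(C)$ such that $Fc$ and $cF$ belong to $C\otimes A$ for all $c\in C$.

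\subsection{The positive quantum $ax+b$ group}\label{ss:axb}
Fix $0<\hbar<\pi/2$, and let $\cH=L^2(\Rz)$. Define positive injective self-adjoint operators $a$ and $b$ on $\cH$ by
\begin{equation}\label{eqn:ab}
(a^{it}\eta)(x)=e^{itx+i\hbar t^2/2}\eta(x+\hbar t),\qquad
(b^{it}\eta)(x)=\eta(x+\hbar t),
\end{equation}
for $t\in\Rz$. They satisfy
\begin{equation}\label{eqn:weyl}
a^{it}ba^{-it}=e^{-\hbar t}b,\qquad b^{it}ab^{-it}=e^{\hbar t}a.
\end{equation}
The pair $(\log a,\hbar^{-1}\log b)$ is unitarily equivalent to the pair of position and momentum operators. In particular, it is irreducible.

We will use the standard description of $\dom(a)$. A vector $\eta$ lies in $\dom(a)$ if and only if $t\mapsto a^{it}\eta$ extends continuously to the strip $-1\leq\Im t\leq0$ and holomorphically to its interior. In that case $a\eta$ is the value at $t=-i$. The same holds for $b$.

We write $\dotplus$ for the form sum of positive operators.

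\begin{theorem}[{\cite{Ip}, \cite{DSSV}}]\label{thm:existence}
There is a locally compact quantum group $\Gz$ with $L^\infty(\Gz)=\Bz(\cH)$ whose comultiplication is determined by
\[
\Delta(a)=a\otimes a,\qquad\Delta(b)=a\otimes b\dotplus b\otimes1.
\]
\end{theorem}

This is the rank-one Borel quantum group of \cite{DSSV}, up to the normalization of $\hbar$ and passage to the opposite comultiplication. From now on, $\Gz$ denotes this quantum group and $C=C_0(\Gz)\subseteq\Bz(\cH)$. All other properties of $\Gz$ that we need are derived below.

Let $\cD$ be the C*-algebra generated by the operators $g(a)$ and $h(b)$, for $g,h\in C([0,\infty])$. We recall two classical facts about position and momentum, see \cite{CH}. First, $g(a)h(b)$ is compact whenever $g$ and $h$ are bounded Borel functions with compact support in $(0,\infty)$. Second, if $\partial Q$ denotes the boundary of the square $Q=[0,\infty]^2$, then there is an exact sequence
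\begin{equation}\label{eqn:symbol}
0\longrightarrow\Kz\longrightarrow\cD\xrightarrow{\ \sigma\ }C(\partial Q)\longrightarrow0,
\qquad\sigma(g(a)h(b))(s,t)=g(s)h(t).
\end{equation}
We call $\sigma(d)$ the \emph{symbol} of $d\in\cD$.

\section{Non-existence of actions on C*-envelopes}

In this section, we construct the action and prove Theorem~\ref{thm:A}. We study the operators $za+b$ in \S~\ref{ss:operators}, define $\alpha$ in \S~\ref{ss:alpha}, and prove nondegeneracy in \S~\ref{ss:nondegeneracy}.

\subsection{The operators $za+b$}\label{ss:operators}
Let $\cV=\dom(a^{1/2})\cap\dom(b^{1/2})$. This is a Hilbert space for the joint graph norm, and it is dense in $\cH$ because it contains all translates of a Gaussian. For $z=|z|e^{i\theta}\neq0$ with $|\theta|<\pi$, consider the form
\[
\mathfrak t_z(\xi,\eta)=z\langle a^{1/2}\xi,a^{1/2}\eta\rangle+\langle b^{1/2}\xi,b^{1/2}\eta\rangle
\]
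on $\cV$. Let $T_z$ be the associated operator on $\cH$ \cite[Chapter~VI]{Kato}. It agrees with $za+b$ on $\dom(a)\cap\dom(b)$. We have
\begin{equation}\label{eqn:coercive}
\Re\Big(e^{-i\theta/2}\big(\|\eta\|^2+\mathfrak t_z(\eta,\eta)\big)\Big)
=\cos(\theta/2)\big(\|\eta\|^2+|z|\|a^{1/2}\eta\|^2+\|b^{1/2}\eta\|^2\big).
\end{equation}
By the Lax--Milgram theorem, the form $1+\mathfrak t_z$ defines an invertible operator from $\cV$ to its antidual. This operator depends affinely on $z$. Hence
\[
R(z)=(1+T_z)^{-1}\in\Bz(\cH)
\]
exists and is norm-holomorphic on $\Cz\setminus(-\infty,0]$. It satisfies $R(z)^*=R(\bar z)$. We also put $T_0=b$, $R(0)=(1+b)^{-1}$, and $R(\infty)=0$.

For $z\in\Pi$, we have $\Re\langle T_z\eta,\eta\rangle\geq0$ on $\dom(T_z)$. It follows that both $R(z)$ and the Cayley transform $U_z=1-2R(z)$ are contractions. By von Neumann's inequality in its matrix form, for each $z\in\widehat\Pi$ there is a unital completely contractive homomorphism
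\[
\rho_z\colon A\to\Bz(\cH),\qquad\rho_z(u)=U_z.
\]
For $t\geq0$, the operator $T_t=ta\dotplus b$ is positive and self-adjoint, and $\rho_t(f)=f(T_t)$.

\begin{lemma}\label{lem:estimates}
For $z\in\Pi\setminus\{0\}$ and $r>0$, we have
\begin{align}
\|R(z)1_{[r,\infty)}(a)\|&\leq2(|z|r)^{-1/2},&
\|(R(z)-(1+b)^{-1})1_{(0,r]}(a)\|&\leq|z|r,\label{eqn:esta}\\
\|R(z)1_{[r,\infty)}(b)\|&\leq2r^{-1/2},&
\|(R(z)-(1+za)^{-1})1_{(0,r]}(b)\|&\leq r/\cos\hbar.\label{eqn:estb}
\end{align}
\end{lemma}

\begin{proof}
For $\eta=R(z)\xi$, the left-hand side of \eqref{eqn:coercive} is at most $|\langle\xi,\eta\rangle|\leq\|\xi\|^2$. Since $|\theta|\leq\pi/2$, we obtain $\|a^{1/2}R(z)\|\leq2|z|^{-1/2}$ and $\|b^{1/2}R(z)\|\leq2$. Applying this to $\bar z$ and taking adjoints gives the two estimates on the left.

Let $\xi\in\dom(a)$, and put $\eta=(1+b)^{-1}\xi$. By \eqref{eqn:weyl}, we have $a^{it}\eta=(1+e^{-\hbar t}b)^{-1}a^{it}\xi$. The right-hand side extends to the strip $-1\leq\Im t\leq0$. Thus $\eta\in\dom(a)\cap\dom(b)$ and $a\eta=(1+e^{i\hbar}b)^{-1}a\xi$. Since $(1+T_z)\eta=\xi+za\eta$, we get
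\[
R(z)\xi-(1+b)^{-1}\xi=-zR(z)(1+e^{i\hbar}b)^{-1}a\xi.
\]
As $\|(1+e^{i\hbar}b)^{-1}\|\leq1$, this proves the second estimate in \eqref{eqn:esta}.

Note next that $|1+\zeta|\geq\cos\hbar$ whenever $|\arg\zeta|\leq\pi/2+\hbar$. We may therefore repeat the argument for $\xi\in\dom(b)$ and $\eta=(1+za)^{-1}\xi$. This gives
\[
R(z)\xi-(1+za)^{-1}\xi=-R(z)(1+e^{-i\hbar}za)^{-1}b\xi,
\]
and the second estimate in \eqref{eqn:estb} follows.
\end{proof}

\begin{lemma}\label{lem:symbol}
For $z\in\Pi\setminus\{0\}$ and $f\in A$, we have $\rho_z(f)\in\cD$ and
\[
\sigma(\rho_z(f))(s,t)=f(zs+t)\qquad\text{for all }(s,t)\in\partial Q.
\]
Here $zs+t=\infty$ if $s=\infty$ or $t=\infty$.
\end{lemma}

\begin{proof}
It suffices to treat $f(\zeta)=(1+\zeta)^{-1}$, which generates $A$ together with $1$. The operators
\[
S=(1+za)^{-1}(1+b)^{-1}\quad\text{and}\quad S'=(1+b)^{-1}(1+za)^{-1}
\]
belong to $\cD$, and both have symbol $(1+zs+t)^{-1}$ on $\partial Q$. In particular, $S-S'$ is compact. We show that $X=R(z)-S$ is compact.

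Let $p_n=1_{[1/n,n]}(a)$ and $q_n=1_{[1/n,n]}(b)$. By \eqref{eqn:esta} and functional calculus for $a$, we have $\|(R(z)-S')(1-p_n)\|\to0$. In the same way, \eqref{eqn:estb} gives $\|X(1-q_n)\|\to0$. Now write
\[
X=X(1-p_n)+X(1-q_n)p_n+Xq_np_n.
\]
The last term is compact, and the first two tend to zero in the Calkin algebra. Hence $X$ is compact.
\end{proof}

\subsection{From operators to an action}\label{ss:alpha}
Decompose $\cH\otimes\cH$ over the spectrum of $b$ in the second tensor factor. The form that defines $\Delta(b)$ is then the direct integral of the forms $\mathfrak t_t$, $t>0$. Hence
\begin{equation}\label{eqn:decomposition}
\Delta(h(b))=\int^\oplus_{(0,\infty)}h(T_t)\,dt\qquad\text{for all }h\in C([0,\infty]).
\end{equation}
In particular, $P_\omega(h(b))=\int h(T_t)\,d\mu_\omega(t)$, where $\mu_\omega$ is the spectral distribution of $b$ in the normal state $\omega$. The integrand is norm-continuous on $(0,\infty)$.

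We first use this to relate $C$ to $\cD$.

\begin{lemma}\label{lem:C}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item $C=[g(a)c:g\in C_c(0,\infty),\ c\in C]$.
\item $\cD\subseteq M(C)$ and $\Kz\subseteq C$.
\item If the symbol of $d\in\cD$ vanishes on $[0,\infty]\times\{0\}$, then $dC\subseteq\Kz$.
\item $\Gz$ is coamenable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $P_\omega(a^{it})=\omega(a^{it})a^{it}$, and $\omega(a^{it})\neq0$ for $t$ near zero. By \eqref{eqn:slice}, $(a^{it})$ is therefore a strictly continuous group in $M(C)$. Its integrated form $g\mapsto g(a)$ is a nondegenerate *-homomorphism $C_0(0,\infty)\to M(C)$. This proves (i). It also shows that $g(a)\in M(C)$ for every bounded continuous $g$.

(ii) Letting $\mu_\omega$ concentrate at $t>0$, we see that $R(t)$ is a norm limit of elements $P_\omega((1+b)^{-1})$. Thus $R(t)\in M(C)$. By (i) and \eqref{eqn:esta}, we have $R(t)c\to(1+b)^{-1}c$ as $t\to0$, for every $c\in C$. Hence the self-adjoint operator $(1+b)^{-1}$ lies in $M(C)$, and $\cD\subseteq M(C)$. Since $C$ acts nondegenerately on $\cH$, it follows that $\Kz=[\Kz C]\subseteq C$.

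(iii) Put $x_n=(1+b/n)^{-1}$. The form inequality $\Delta(b)\geq b\otimes1$ gives $\Delta(x_n)\leq x_n\otimes1$, and so $P_\omega(x_n)\leq x_n\leq1$. Since $P_\omega(x_n)\to1$ strictly, for $c\in C$ we have
\[
\|(1-x_n)c\|^2\leq\|c^*(1-P_\omega(x_n))c\|\longrightarrow0.
\]
Together with (i), this shows that the elements $x_ng(a)c$ with $g\in C_c(0,\infty)$ span a dense subspace of $C$. The symbol of $x_ng(a)$ is supported in $(0,\infty)\times\{0\}$. Hence $dx_ng(a)$ has symbol zero, and is compact.

(iv) Extend the character $d\mapsto\sigma(d)(1,0)$ of $\cD$ to a state $\varepsilon$ on $\Bz(\cH)$. Define a unital completely positive map $\Phi$ on $\Bz(\cH)$ by requiring $\omega(\Phi(x))=\varepsilon(P_\omega(x))$ for all normal states $\omega$.

Let $g,h\in C([0,\infty])$. Lemma~\ref{lem:symbol} gives $\varepsilon(h(T_t))=h(t)$, so $\Phi(h(b))=h(b)$ by \eqref{eqn:decomposition}. Likewise, $\varepsilon(g(ta))=g(t)$ and $\Delta(a)=a\otimes a$ give $\Phi(g(a))=g(a)$. Thus $\cD$ lies in the multiplicative domain of $\Phi$ and is fixed pointwise. For $x\in\Bz(\cH)$ and $k\in\Kz$, we now have $\Phi(x)k=\Phi(xk)=xk$. So $\Phi=\id$, and the restriction of $\varepsilon$ to $C$ is a state with $(\varepsilon\otimes\id)\Delta=\id$.
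\end{proof}

\begin{proposition}\label{prop:alpha}
The formula $\alpha(f)(z)=\rho_z(f)$ defines a unital completely isometric homomorphism $\alpha\colon A\to M(C\otimes A)$ that satisfies the action identity.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:symbol} and \ref{lem:C}, the function $R$ takes values in $M(C)$. It is norm-continuous on $\Pi\setminus\{0\}$ and holomorphic in the interior. For $g\in C_c(0,\infty)$, the two estimates in \eqref{eqn:esta} show that $z\mapsto R(z)g(a)$ is also continuous at $\infty$ and at $0$. By Lemma~\ref{lem:C}(i), we get $Rc\in C\otimes A$ for all $c\in C$. Since $cR(z)=(R(\bar z)c^*)^*$, we also have $cR\in C\otimes A$.

Thus $1-2R$ is a contraction in $M(C\otimes A)$, and $\alpha$ is a well-defined unital completely contractive homomorphism. For a matrix $F$ over $A$ and $z\in\Pi\setminus\{0\}$, evaluating symbols at $(1,0)$ gives $\|\rho_z(F)\|\geq\|F(z)\|$. Hence $\alpha$ is completely isometric.

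For the action identity, consider the homomorphism $\rho_0\colon A\to M(C)$, $\rho_0(f)=f(b)$. The map $\id\otimes\rho_0$ sends a function $F\in M(C\otimes A)$ to $\int^\oplus_{(0,\infty)}F(t)\,dt$. So \eqref{eqn:decomposition} says that
\[
(\id\otimes\rho_0)\circ\alpha=\Delta\circ\rho_0.
\]
By coassociativity of $\Delta$, it follows that
\begin{align*}
(\id\otimes\id\otimes\rho_0)(\Delta\otimes\id)\alpha
&=(\Delta\otimes\id)\Delta\rho_0\\
&=(\id\otimes\Delta)\Delta\rho_0
=(\id\otimes\id\otimes\rho_0)(\id\otimes\alpha)\alpha.
\end{align*}
An element of $M(C\otimes C\otimes A)$ in the kernel of $\id\otimes\id\otimes\rho_0$ vanishes on $(0,\infty)$, and therefore vanishes identically by holomorphy. The action identity follows.
\end{proof}

\subsection{Nondegeneracy}\label{ss:nondegeneracy}
We need Faddeev's quantum dilogarithm \cite{Fad95}, in the integral form used by Woronowicz \cite{Wor00}. The next lemma is well known. We include a proof in order to fix the normalization.

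\begin{lemma}\label{lem:dilog}
There is a holomorphic function $\varphi$ without zeros on the strip $|\Im y|<\pi$ such that
\begin{equation}\label{eqn:functional}
\varphi(y+i\hbar/2)=(1+e^y)\varphi(y-i\hbar/2)\qquad\text{for }|\Im y|<\pi-\hbar/2.
\end{equation}
Moreover, on each closed substrip there is a constant $K$ with
\begin{equation}\label{eqn:growth}
|\varphi(y)|\leq K\exp\big(\hbar^{-1}\max(\Re y,0)\Im y\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $L(s)=\log(1+e^{2\pi s/\hbar})$ is holomorphic for $|\Im s|<\hbar/2$. Put $\varphi=e^\gamma$, where
\[
\gamma(y)=\frac1{2\pi i}\int_\Rz\frac{L(s)}{1+e^{s-y}}\,ds.
\]
For $|\Im y|<\pi-\hbar/2$ and $0<\tau<\hbar/2$, shifting contours gives
\[
\gamma(y+i\tau)-\gamma(y-i\tau)=\frac1{2\pi i}\int_\Rz\frac{L(s+i\tau)-L(s-i\tau)}{1+e^{s-y}}\,ds.
\]
The numerator is bounded by $2\pi$, and it decays exponentially as $s\to-\infty$, uniformly in $\tau$. As $\tau\to\hbar/2$, it tends to $2\pi i$ for $s>0$ and to $0$ for $s<0$. So the right-hand side tends to $\int_0^\infty(1+e^{s-y})^{-1}ds=\log(1+e^y)$. This proves \eqref{eqn:functional}.

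Now fix a closed substrip. There the kernel $(1+e^{s-y})^{-1}$ is uniformly bounded. Since $L(s)-2\pi\hbar^{-1}\max(s,0)$ is integrable, the function $\gamma-(i\hbar)^{-1}I$ is bounded, where
\[
I(y)=\int_0^\infty\frac{s}{1+e^{s-y}}\,ds.
\]
Integration by parts gives $I'(y)=\log(1+e^y)=y+\log(1+e^{-y})$. Hence $I(y)$ is bounded for $\Re y\leq0$, and $I(y)-y^2/2$ is bounded for $\Re y\geq0$. Since $\Re(y^2/2i)=\Re y\,\Im y$, we obtain \eqref{eqn:growth}.
\end{proof}

For $w>0$, the quantum dilogarithm is the standard tool for diagonalizing $wa+b$, see \cite{Wor00}. In that case the eigenfunctions are not square-integrable. We continue them analytically to a region where they are. Put
\[
\Omega=\{w\in\Cz\setminus\{0\}:-\pi+\hbar<\arg w<-\pi/2\}.
\]
This is a nonempty open subset of the left half-plane.

\begin{lemma}\label{lem:eigenvectors}
Let $w\in\Omega$. The vectors $\eta\in\dom(a)\cap\dom(b)$ that satisfy $wa\eta+b\eta=E\eta$ for some $E$ with $\Re E<0$ span a dense subspace of $\cH$.
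\end{lemma}

\begin{proof}
Let $\theta=\arg w$, and fix $\psi$ with $\theta<\psi<-\pi/2$. For $\nu\in\Rz+i\psi/\hbar$, put
\[
\eta_\nu(x)=e^{i\nu x}\varphi(x+\log w),
\]
where $\Im\log w=\theta$. Since $\theta-\hbar>-\pi$, this function is holomorphic near the strip $-\hbar\leq\Im x\leq0$.

Let $t$ range over a compact subset of the strip $-1\leq\Im t\leq0$, and write $\tau=-\Im t$. By \eqref{eqn:growth}, there is a constant $K$ such that, for real $x$,
\[
|\eta_\nu(x+\hbar t)|\leq
\begin{cases}
Ke^{-\psi x/\hbar}&\text{if }x\leq0,\\
Ke^{(\theta-\psi)x/\hbar}e^{-\tau x}&\text{if }x\geq0.
\end{cases}
\]
We have $\theta<\psi<0$ and $|e^{itx}|=e^{\tau x}$. So both $\eta_\nu(x+\hbar t)$ and $e^{itx}\eta_\nu(x+\hbar t)$ are dominated by $Ke^{-\delta|x|}$ for some $\delta>0$. It follows that $\eta_\nu\in\cH$, and that the two expressions in \eqref{eqn:ab} extend to $\cH$-valued functions that are continuous on the strip and holomorphic inside it. Therefore $\eta_\nu\in\dom(a)\cap\dom(b)$, and
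\[
(wa\eta_\nu+b\eta_\nu)(x)=(1+we^{x-i\hbar/2})\eta_\nu(x-i\hbar)=e^{\hbar\nu}\eta_\nu(x).
\]
The last equality is \eqref{eqn:functional} with $y=x+\log w-i\hbar/2$. The eigenvalue $E=e^{\hbar\nu}$ has argument $\psi\in(-\pi,-\pi/2)$, so $\Re E<0$.

Finally, let $\nu_0=i\psi/\hbar$, and suppose that $\xi\in\cH$ is orthogonal to every $\eta_\nu$. Then the integrable function $\eta_{\nu_0}\bar\xi$ has Fourier transform zero. Since $\eta_{\nu_0}$ has no zeros, $\xi=0$.
\end{proof}

\begin{proposition}\label{prop:nondegenerate}
We have $[\alpha(A)(C\otimes1)]=C\otimes A=[(C\otimes1)\alpha(A)]$.
\end{proposition}

\begin{proof}
Let $\cE=[\alpha(A)(C\otimes1)]$. This is a closed right $C$-submodule of $C\otimes A$.

We first show that $\Kz\otimes A\subseteq\cE$. For $\Re E<0$, define $f_E\in A$ by $f_E(z)=(z-E)^{-1}$. In $A$ we have $f_E(1-(1+E)f_{-1})=f_{-1}$. Applying $\rho_z$ and evaluating at $(1+T_z)\eta$ gives
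\[
\rho_z(f_E)(T_z-E)\eta=\eta\qquad\text{for all }z\in\Pi,\ \eta\in\dom(T_z).
\]
Let $w\in\Omega$, and let $\eta$ and $E$ be as in Lemma~\ref{lem:eigenvectors}. Then $(T_z-E)\eta=(z-w)a\eta$, so that
\[
\rho_z(f_E)a\eta=f_w(z)\eta\qquad\text{for all }z\in\widehat\Pi.
\]
Write $k_{\eta,\zeta}$ for the rank-one operator $\langle\,\cdot\,,\zeta\rangle\eta$. Since $\Kz\subseteq C$, we obtain
\[
k_{\eta,\zeta}\otimes f_w=\alpha(f_E)(k_{a\eta,\zeta}\otimes1)\in\cE
\]
for every $\zeta\in\cH$. By Lemma~\ref{lem:eigenvectors}, it follows that $\Kz\otimes f_w\subseteq\cE$ for all $w\in\Omega$. We also have $\Kz\otimes1\subseteq\cE$, because $\alpha$ is unital.

The map $w\mapsto f_w$ is holomorphic from the open left half-plane to $A$. So a bounded functional that annihilates $f_w$ for all $w\in\Omega$ also annihilates the derivatives of this map at $w=-1$, and hence all positive powers of $f_{-1}$. Thus $1$ and $\{f_w:w\in\Omega\}$ span a dense subspace of $A$. This proves that $\Kz\otimes A\subseteq\cE$.

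Modulo $\Kz\otimes A$, we can compare $\alpha$ with the classical dilation action. Put $\alpha_0(f)(z)=f(za)$ for $z\in\Pi$, and $\alpha_0(f)(\infty)=f(\infty)1$. The dilations $\vartheta_s(f)(z)=f(sz)$, $s>0$, form a point-norm continuous group of automorphisms of $A$. Hence $F\mapsto(s\mapsto\vartheta_s(F(s)))$ is an automorphism of $C_0((0,\infty),A)$. After functional calculus for $a$, it sends $g(a)\otimes f$ to $\alpha_0(f)(g(a)\otimes1)$. Together with Lemma~\ref{lem:C}(i), this yields
\begin{equation}\label{eqn:dilations}
[\alpha_0(A)(C\otimes1)]=C\otimes A.
\end{equation}

By Lemma~\ref{lem:symbol}, the symbol of $\alpha(f)(z)-\alpha_0(f)(z)$ vanishes on $[0,\infty]\times\{0\}$. This is also clear for $z=0$ and $z=\infty$. By Lemma~\ref{lem:C}(iii), for each $c\in C$ the function $(\alpha(f)-\alpha_0(f))(c\otimes1)\in C\otimes A$ takes values in $\Kz$. It therefore lies in $\Kz\otimes A\subseteq\cE$. So $\alpha_0(A)(C\otimes1)\subseteq\cE$, and \eqref{eqn:dilations} gives $\cE=C\otimes A$.

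For the other equality, put $F^\sharp(z)=F(\bar z)^*$. This defines an isometric, conjugate-linear, anti-multiplicative involution on each of $A$, $C\otimes A$, and $M(C\otimes A)$. It fixes $u$ and $\alpha(u)$, so $\alpha(f)^\sharp=\alpha(f^\sharp)$ for all $f\in A$. Hence $[(C\otimes1)\alpha(A)]=\cE^\sharp=C\otimes A$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
The positive quantum $ax+b$ group $\Gz$ is coamenable, and $\alpha$ is an action of $\Gz$ on the disc algebra $A$. No *-homomorphism $C^*_\env(A)\to M(C_0(\Gz)\otimes C^*_\env(A))$ extends $\alpha$.
\end{theorem}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:C} and Propositions~\ref{prop:alpha} and \ref{prop:nondegenerate}.

The function $u$ is unitary in $C^*_\env(A)=C(i\Rz\cup\{\infty\})$. A *-homomorphism extending $\alpha$ would be unital, so it would make $\alpha(u)(z)=U_z$ unitary for every $z\in i\Rz$. However, the symbol of $U_z$ takes the value $u(1)=0$ at $(0,1)$. So none of these operators is invertible.
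\end{proof}

The disc algebra is the operator algebra $\A_\lambda(\Nz)$ generated by the left regular representation of the monoid $\Nz$. The failure passes to many other monoids.

\begin{corollary}
For every unital operator algebra $\A$, there is an action of $\Gz$ on $A(\Dz)\otimes\A$ that does not extend to the C*-envelope. This applies to all polydisc algebras, and to $\A_\lambda(\Nz\times P)$ for every left cancellative monoid $P$.
\end{corollary}

\begin{proof}
The map $\alpha\otimes\id$ is an action. The element $u\otimes1$ is unitary in the C*-cover $C(\Tz)\otimes C^*_\env(\A)$, so it is unitary in $C^*_\env(A\otimes\A)$. There it generates a C*-cover of $A$, which must be $C(\Tz)$. An extension of $\alpha\otimes\id$ would therefore make $\alpha(u)$ unitary in $M(C\otimes C(\Tz))$, and we have just seen that it is not. For the last statement, note that $\A_\lambda(\Nz\times P)=A(\Dz)\otimes\A_\lambda(P)$.
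\end{proof}

\section{Equivariant C*-envelopes and operator systems}

Theorem~\ref{thm:main} leaves two ways of extending $\alpha$ beyond $A$. We can enlarge the C*-envelope, or we can keep it and give up multiplicativity. We treat these in turn.

\subsection{The equivariant C*-envelope}
Put
\[
\iota=\rho_i\oplus\rho_{-i}\colon A\to\cD\oplus\cD,\qquad\cB=C^*(\iota(A)).
\]
Evaluating symbols on $[0,\infty]\times\{0\}$ recovers all boundary values of $f$ from $\iota(f)$. So $\iota$ is completely isometric, and $(\iota,\cB)$ is a C*-cover of $A$. The kernel of the canonical map $q\colon\cB\to C^*_\env(A)$ is the \emph{Shilov ideal} of $A$ in $\cB$.

Given an action $\beta$ on $\cB$, we call an ideal $J$ \emph{invariant} if $\beta(J)(C\otimes1)\subseteq C\otimes J$.

\begin{theorem}\label{thm:equivariant}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item The action $\alpha$ extends to an action $\beta$ of $\Gz$ on $\cB$.
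\item If $\alpha$ extends to a C*-cover $(j,\cB')$, then there is a surjective equivariant *-homomorphism $\pi\colon\cB'\to\cB$ with $\pi\circ j=\iota$.
\item The algebra $\cB$ contains $\Kz\oplus\Kz$, and $\cB/(\Kz\oplus\Kz)\cong C(\Tz\cup[-1,1])$. Under this isomorphism, $\iota(u)$ becomes the coordinate function.
\item The Shilov ideal is an extension of $C_0(-1,1)$ by $\Kz\oplus\Kz$. It contains no nonzero invariant ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Define $\beta(x\oplus y)=\Delta(x)\oplus\Delta(y)$, viewed as an operator on $\cH\otimes(\cH\oplus\cH)$. This is an injective unital *-homomorphism. Evaluating the action identity for $\alpha$ at $z=\pm i$ gives $\beta\circ\iota=(\id\otimes\iota)\circ\alpha$. By Proposition~\ref{prop:nondegenerate} and its adjoint, the equality
\[
[\beta(X)(C\otimes1)]=C\otimes X
\]
holds for $X=\iota(A)$ and for $X=\iota(A)^*$. If it holds for closed subspaces $X$ and $Y$, then it holds for $[XY]$, because
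\[
[\beta(XY)(C\otimes1)]=[\beta(X)(C\otimes1)(1\otimes Y)]=C\otimes[XY].
\]
Hence it holds for $X=\cB$. Taking adjoints gives nondegeneracy on the other side, and shows that $\beta(\cB)\subseteq M(C\otimes\cB)$. The action identity follows from coassociativity of $\Delta$.

(ii) Let $\beta'$ be the action on $\cB'$, and let $q'\colon\cB'\to C^*_\env(A)$ be the canonical map. Define
\[
\pi(x)=(\id\otimes(\ev_i\circ q'))\beta'(x)\oplus(\id\otimes(\ev_{-i}\circ q'))\beta'(x).
\]
This is a *-homomorphism, and $\pi(j(f))=\alpha(f)(i)\oplus\alpha(f)(-i)=\iota(f)$. So its range is $\cB$. It is equivariant on the generating set $j(A)$, and hence everywhere.

(iii) By Lemma~\ref{lem:symbol}, the essential spectrum of $U_i$ is the union of $[-1,1]$ and the upper unit semicircle. That of $U_{-i}=U_i^*$ is the union of $[-1,1]$ and the lower unit semicircle. Put $I=\cB\cap(\Kz\oplus\Kz)$. Then $\cB/I$ is generated by $1$ and a normal element with spectrum $\Tz\cup[-1,1]$. It remains to show that $I=\Kz\oplus\Kz$.

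We claim that $U_i$ is irreducible. A unitary $v$ that commutes with $U_i$ also commutes with $T_i$. Since $\dom(T_i)$ is dense in $\cV$ \cite[Theorem~VI.2.1]{Kato}, $v$ preserves $\cV$ and the form $\mathfrak t_i$. Taking real and imaginary parts, we see that $v$ preserves $\|b^{1/2}\eta\|$ and $\|a^{1/2}\eta\|$ for $\eta\in\cV$. By \eqref{eqn:weyl}, the dense subspace $\cV$ is invariant under $a^{it}$ and $b^{it}$, so it is a core for $a^{1/2}$ and for $b^{1/2}$. Hence $v$ commutes with $a$ and $b$, and is a scalar. This proves the claim.

It follows that both coordinate representations of $\cB$ are irreducible. They are inequivalent, because $U_i$ and $U_{-i}$ have different essential spectra. The self-commutator of $\iota(u)$ lies in $I$, and it is nonzero in both coordinates since an irreducible operator on $\cH$ is not normal. So each coordinate representation is irreducible on $I$, and maps $I$ onto $\Kz$.

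If both were injective on $I$, then $I\cong\Kz$. They would then be equivalent on $I$, and hence on $\cB$, which is false. Thus $I$ contains $\Kz\oplus0$ or $0\oplus\Kz$. As both coordinate maps are onto $\Kz$, we get $I=\Kz\oplus\Kz$.

(iv) By (iii), the map $q$ is the quotient map onto $C(\Tz\cup[-1,1])$ followed by restriction to $\Tz$. This gives the description of $\ker q$.

Suppose that $J\subseteq\ker q$ is an invariant ideal. Then $(\id\otimes q)\beta(J)=0$. So the map $\pi$ constructed in (ii) for $\cB'=\cB$ vanishes on $J$. This map fixes $\iota(A)$, so it is the identity, and $J=0$.
\end{proof}

The operator $\iota(u)$ is neither an isometry nor normal. By (ii), it follows that $\alpha$ extends neither to the Toeplitz algebra $C^*_\lambda(\Nz)$ nor to $C(\overline\Dz)$.

\subsection{A non-multiplicative action on the circle}
In the next statement, $\id\otimes\tilde\alpha$ denotes the strict extension of a unital completely positive map to multiplier algebras.

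\begin{theorem}\label{thm:system}
The action $\alpha$ has a unique unital completely positive extension $\tilde\alpha\colon C(\Tz)\to M(C\otimes C(\Tz))$. This map is completely isometric and satisfies conditions {\upshape(i)} and {\upshape(ii)} of Definition~\ref{def:action}. It is not multiplicative.
\end{theorem}

\begin{proof}
By \cite{Arv69}, the unital complete isometry $\alpha$ has a unique completely positive extension to $A+A^*$. It is given by $\tilde\alpha(f+g^*)=\alpha(f)+\alpha(g)^*$, and it is completely isometric. Since $A+A^*$ is dense in $C(\Tz)$, it extends uniquely to $C(\Tz)$.

The two sides of the action identity are bounded *-preserving maps that agree on $A$, so they agree on $C(\Tz)$. By Proposition~\ref{prop:nondegenerate}, the space $[\tilde\alpha(C(\Tz))(C\otimes1)]$ contains $C\otimes A$ and $C\otimes A^*$. It therefore equals $C\otimes C(\Tz)$, and taking adjoints gives nondegeneracy on the other side. Finally, $\tilde\alpha$ is not multiplicative, by Theorem~\ref{thm:main}.
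\end{proof}

\end{document}
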